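\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{harris}{Harris's Inequality}
\newtheorem*{glll}{The Lov\'asz Local Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\Exp}{\,\mathbb{E}}
\renewcommand{\Pr}{\,\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Bin}{Bin}

\title{The minimum number of proper colourings\\ of a sparse hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H{o}s asked whether, in an $n$-uniform hypergraph with at most $c2^n$ edges, the proportion of $2$-colourings that are proper stays bounded away from zero as $n\to\infty$. This was recently confirmed by Chan.

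We settle the quantitative form of the question: the least possible proportion is $e^{-2c}+O((\log n)/n)$, so that matchings are asymptotically extremal. More generally, suppose a hypergraph with all edges large, not necessarily uniform, is coloured at random from arbitrary lists of size at least two. If the expected number $\lambda$ of monochromatic edges is bounded, then the colouring is proper with probability at least $e^{-\lambda}-o(1)$. Near equality forces the number of monochromatic edges to be asymptotically Poisson.

We also prove a local version with no restriction on $\lambda$. If every edge of an $n$-uniform hypergraph meets $o(2^n\sqrt{n/\log n})$ others, then a random $2$-colouring is proper with probability at least $e^{-(1+o(1))\lambda}$. The exponent is best possible, and the range is essentially that of the existence theorem of Radhakrishnan and Srinivasan.
\end{abstract}

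\section{Introduction}\label{sec:intro}

Let $H=(V,E)$ be a finite hypergraph. A colouring of $V$ is {\em proper} if no edge is monochromatic, and $H$ has {\em Property~B} if it has a proper $2$-colouring. Colour $V$ uniformly at random with two colours. We write $\rho(H)$ for the probability that the colouring is proper, and
\[
\lambda(H)=\sum_{e\in E}2^{1-|e|}
\]
for the expected number of monochromatic edges. The {\em overlap} of $H$ is the largest number of edges that meet a single edge, that edge included. All logarithms are natural.

Plainly $\rho(H)\ge 1-\lambda(H)$, which is Erd\H{o}s's proof~\cite{Erd63} that an $n$-uniform hypergraph with fewer than $2^{n-1}$ edges has Property~B. In the other direction, he showed that $O(n^22^n)$ edges are enough to make $\rho(H)=0$~\cite{Erd64}. Beck~\cite{Bec78} found that Property~B persists well after $\lambda(H)$ has passed $1$, and Radhakrishnan and Srinivasan refined his recolouring method to obtain the following, cf.~also~\cite{ChKo15}.

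\begin{theorem}[\cite{RaSr00}]\label{thm:RS}
For $n$ large enough, every $n$-uniform hypergraph with overlap at most $0.17\cdot2^n\sqrt{n/\log n}$ has Property~B.
\end{theorem}

\noindent
Theorem~\ref{thm:RS} does not say how common proper colourings are. Erd\H{o}s asked whether, for fixed $c$ and large $n$, every $n$-uniform hypergraph with at most $c2^n$ edges has $\rho(H)$ at least some positive function of $c$. This is Problem~1027 in Bloom's collection~\cite{Blo}, where a positive answer due to Chan is recorded. As far as we know, the optimal function has not been identified, and so the following extremal problem remains.

\begin{problem}\label{prob:count}
What is the least value $\rho(n,c)$ of $\rho(H)$ over all $n$-uniform hypergraphs $H$ with at most $c2^n$ edges?
\end{problem}

There is a natural candidate. If $H$ is a matching, then its edges behave independently and
\begin{align}\label{eqn:matching}
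\rho(H)=\prod_{e\in E}\left(1-2^{1-|e|}\right)\le e^{-\lambda(H)}.
\end{align}
If only red edges were forbidden, then Harris's Inequality would show at once that matchings are extremal. With two colours the correlation goes the wrong way, since avoiding red edges makes blue edges more likely. The effect is strong enough to destroy all proper colourings when $\lambda(H)$ is of order $n^2$.

Our first main result shows that for bounded $\lambda$ the effect is negligible. It needs neither uniformity nor a common palette. Given a finite list $L(v)$ of colours for each $v\in V$, a {\em random $L$-colouring} gives each vertex, independently, a uniformly chosen colour from its list.

\begin{theorem}\label{thm:poisson}
Let $H$ be a hypergraph all of whose edges have size at least $n\ge2$, and let $L$ assign to each vertex a list of at least two colours. Let $\lambda$ be the expected number of monochromatic edges in a random $L$-colouring. Then this colouring is proper with probability at least
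\[
e^{-\lambda}-\frac{\lambda+\lambda^2\log n}{n}.
\]
\end{theorem}

\noindent
We prove Theorem~\ref{thm:poisson} in Section~\ref{sec:interpolation}, by interpolating between the random colouring and a model to which Harris's Inequality applies. It is essential that the forbidden patterns are monochromatic: forbidding all $2^n$ red--blue patterns on one $n$-set gives $\lambda=1$ and leaves no colouring at all. In Section~\ref{sec:equality} we show that the bound is asymptotically attained only when the number of monochromatic edges is asymptotically Poisson (Proposition~\ref{prop:equality}).

Note that for large $n$ the bound is positive whenever $\lambda\le\log n-3\log\log n$. Thus Theorem~\ref{thm:poisson} contains the theorem of Duraj, Gutowski and Kozik~\cite{DGK18} that, for some absolute $\delta>0$, a hypergraph with edges of size at least $n$ and $\lambda(H)\le\delta\log n$ has Property~B.

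Because its error term is additive, Theorem~\ref{thm:poisson} says nothing once $\lambda$ exceeds $\log n$. Our second main result treats uniform hypergraphs with any number of edges.

\begin{theorem}\label{thm:local}
Given $0<\eps\le1$, the following holds for all $n$ large enough. If $H$ is an $n$-uniform hypergraph with overlap at most $\frac1{24}\,2^n\sqrt{\eps n/\log n}$, then
\[
\rho(H)\ge e^{-(1+\eps)\lambda(H)}.
\]
\end{theorem}

\noindent
By~\eqref{eqn:matching}, the factor $1+\eps$ cannot be replaced by any constant less than $1$. A direct application of the Lov\'asz Local Lemma yields the same conclusion only when the overlap is at most a small constant multiple of $2^n$. We prove Theorem~\ref{thm:local} in Section~\ref{sec:recolouring}, by designing a recolouring procedure that produces no single colouring too often.

Together these results settle Problem~\ref{prob:count} asymptotically for fixed $c$, and on the logarithmic scale in essentially the whole range of Theorem~\ref{thm:RS}.

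\begin{corollary}\label{cor:main}
As $n\to\infty$, we have
\begin{enumerate}
\item $\rho(n,c)=e^{-2c}+O((\log n)/n)$ for every fixed $c>0$, and
\item $\rho(n,c)=e^{-(2+o(1))c}$ whenever $1\le c=o(\sqrt{n/\log n})$.
\end{enumerate}
\end{corollary}

\begin{proof}
By~\eqref{eqn:matching}, a matching with $\lfloor c2^n\rfloor$ edges gives $\rho(n,c)\le\exp(-2c+2^{1-n})$. Any $n$-uniform $H$ with at most $c2^n$ edges has $\lambda(H)\le2c$ and overlap at most $c2^n$, so the lower bounds follow from Theorems~\ref{thm:poisson} and~\ref{thm:local}, respectively.
\end{proof}

\noindent
We do not determine $\rho(n,c)$ for larger $c$, nor do we improve the bounds on the least number of edges in an $n$-uniform hypergraph without Property~B. We return to this in the conclusion.

\subsection*{Probabilistic preliminaries}

We need two standard tools, cf.~\cite{AlSp16}. The first is from~\cite{Har60}. The second is from~\cite{ErLo75}, and its last assertion is recorded in~\cite{HSS11}.

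\begin{harris}
If $A$ and $B$ are decreasing events in a finite collection of independent $\{0,1\}$-valued random variables, then $\Pr(A\cap B)\ge\Pr(A)\Pr(B)$.
\end{harris}

\begin{glll}
Let $\mathcal E$ be a finite set of (bad) events, each determined by a specified subset of a collection of independent random variables. For any event $A$ so determined, let $\Gamma(A)$ be the set of events of $\mathcal E\setminus\{A\}$ that share a variable with $A$. Suppose there are reals $z_A\in[0,1)$ such that $\Pr(A)\le z_A\prod_{B\in\Gamma(A)}(1-z_B)$ for all $A\in\mathcal E$. Let $G$ be the event that no bad event occurs. Then
\begin{enumerate}
\item $\Pr(G)\ge\prod_{A\in\mathcal E}(1-z_A)$, and
\item $\Pr(A\mid G)\le\Pr(A)\prod_{B\in\Gamma(A)}(1-z_B)^{-1}$ for every event $A$ determined by a subset of the variables.
\end{enumerate}
\end{glll}

\section{A lower bound via interpolation}\label{sec:interpolation}

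In this section, we prove Theorem~\ref{thm:poisson}. The idea is to let a sparse random set of vertices decide separately, for each colour, whether they have that colour. After conditioning on the other vertices, the forbidden events are then positively correlated. We show that the change has little effect on the probability of avoiding them all.

A {\em pattern} is a pair $F=(e,c)$, where $e\in E$ and the colour $c$ lies in the list of every vertex of $e$. Let $\F$ be the set of patterns. Write $\pi_v=1/|L(v)|\le1/2$ and $p_F=\prod_{v\in e}\pi_v$, so that $\lambda=\sum_{F\in\F}p_F$.

For each vertex $v$, let $x(v)$ and $x_c(v)$, for $c\in L(v)$, be uniformly random elements of $L(v)$. Given $\gamma\in[0,1]$, let $W\subseteq V$ contain each vertex with probability $\gamma$. All these choices are independent. We say that $v$ {\em shows} the colour $c\in L(v)$ if either $v\notin W$ and $x(v)=c$, or $v\in W$ and $x_c(v)=c$. The pattern $(e,c)$ {\em occurs} if every vertex of $e$ shows $c$.

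For $\G\subseteq\F$, let $Z_\G(\gamma)$ be the probability that no pattern of $\G$ occurs. Then $Z_\F(0)$ is the probability that a random $L$-colouring is proper.

\begin{lemma}\label{lem:interpolate}
For all $\G\subseteq\F$ and $\gamma\in[0,1]$, we have $0\le Z_\G(\gamma)-Z_\G(0)\le\gamma\lambda^2/2$.
\end{lemma}

\begin{proof}
Let $A$ be the event that no pattern of $\G$ occurs. If each vertex had its own probability of joining $W$, then $\Pr(A)$ would be affine in each of these probabilities. So, for $0<\gamma<1$, the chain rule gives
\begin{align}\label{eqn:derivative}
Z_\G'(\gamma)=\sum_{v\in V}\bigl(\Pr(A\mid v\in W)-\Pr(A\mid v\notin W)\bigr).
\end{align}

Fix $v$ and condition on all the random choices at the other vertices. If some pattern of $\G$ whose edge avoids $v$ occurs, then both conditional probabilities vanish. Otherwise, call a pattern $(e,c)\in\G$ {\em critical} if $v\in e$ and every vertex of $e\setminus\{v\}$ shows $c$. Let $b$ be the number of colours that appear in critical patterns. The event $A$ holds exactly when $v$ shows none of these colours. This has probability $(1-\pi_v)^b$ if $v\in W$, and $1-b\pi_v$ if $v\notin W$. By the Bonferroni inequalities,
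\[
0\le(1-\pi_v)^b-(1-b\pi_v)\le\binom b2\pi_v^2.
\]
In particular $Z_\G$ is nondecreasing.

Now $\binom b2$ is at most the number of unordered pairs of critical patterns with different colours. Consider patterns $F=(e,c)$ and $F'=(e',c')$ with $c\ne c'$ and $v\in e\cap e'$. A vertex $u$ of $e\cap e'$ shows both $c$ and $c'$ with probability $\gamma\pi_u^2$, since it can do so only if $u\in W$. Hence
\[
\pi_v^2\Pr(F\text{ and }F'\text{ are both critical})=p_Fp_{F'}\gamma^{|e\cap e'|-1}.
\]
Substituting into~\eqref{eqn:derivative}, we obtain
\[
Z_\G'(\gamma)\le\sum_{\{F,F'\}}p_Fp_{F'}\,|e\cap e'|\,\gamma^{|e\cap e'|-1},
\]
where the sum is over unordered pairs of patterns with different colours and intersecting edges. Integrating, we conclude that
\[
Z_\G(\gamma)-Z_\G(0)\le\sum_{\{F,F'\}}p_Fp_{F'}\gamma^{|e\cap e'|}\le\frac{\gamma\lambda^2}{2}.\qedhere
\]
\end{proof}

Let $q_F$ be the conditional probability that $F$ occurs, given $W$ and $x$. Write
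\[
Q=\sum_{F\in\F}q_F
\quad\text{and}\quad
\Pi=\prod_{F\in\F}(1-q_F).
\]

\begin{lemma}\label{lem:harris}
We have $\Exp(Q)=\lambda$ and $\Exp\left(\sum_Fq_F^2\right)\le\lambda e^{-\gamma n/2}$. Moreover,
\begin{align}\label{eqn:chain}
Z_\F(\gamma)\ge\Exp(\Pi)\ge\Exp(e^{-Q})-\frac\lambda2e^{-\gamma n/2}\ge e^{-\lambda}-\frac\lambda2e^{-\gamma n/2}.
\end{align}
\end{lemma}

\begin{proof}
For $F=(e,c)$, the variable $q_F$ is a product of independent factors, one for each $v\in e$. The factor equals $\pi_v$ if $v\in W$, and is the indicator of $x(v)=c$ otherwise. So $\Exp(q_F)=p_F$ and
\[
\Exp(q_F^2)=\prod_{v\in e}\left(\gamma\pi_v^2+(1-\gamma)\pi_v\right)=p_F\prod_{v\in e}\bigl(1-\gamma(1-\pi_v)\bigr)\le p_Fe^{-\gamma n/2}.
\]
Summing over $F$ gives the first two assertions.

Given $W$ and $x$, the occurrence of any pattern is an increasing event in the independent indicators of the events $x_c(v)=c$. Harris's Inequality therefore gives the first inequality of~\eqref{eqn:chain}. Two products of numbers in $[0,1]$ differ by at most the sum of the differences of their factors, and $0\le e^{-q}-(1-q)\le q^2/2$ for $q\in[0,1]$. Thus
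\begin{align}\label{eqn:product}
0\le e^{-tQ}-\prod_{F\in\F}(1-tq_F)\le\frac12\sum_{F\in\F}q_F^2\qquad\text{for all }t\in[0,1].
\end{align}
The case $t=1$ gives the second inequality of~\eqref{eqn:chain}. The third is Jensen's Inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Take $\gamma=(2\log n)/n$, which lies in $(0,1)$. By Lemmas~\ref{lem:interpolate} and~\ref{lem:harris},
\[
Z_\F(0)\ge Z_\F(\gamma)-\frac{\lambda^2\log n}{n}\ge e^{-\lambda}-\frac{\lambda}{2n}-\frac{\lambda^2\log n}{n}.\qedhere
\]
\end{proof}

\section{The case of near equality}\label{sec:equality}

Matchings are far from being the only asymptotically extremal hypergraphs. For instance, every hyperforest satisfies~\eqref{eqn:matching}. The right characterisation is in terms of the distribution of the number of monochromatic edges.

\begin{proposition}\label{prop:equality}
Consider a sequence of hypergraphs and lists as in Theorem~\ref{thm:poisson}, along which $n\to\infty$ and $\lambda\to\lambda_0\in(0,\infty)$. Let $X$ be the number of monochromatic edges in a random $L$-colouring. Then $\Pr(X=0)\to e^{-\lambda_0}$ if and only if $X$ converges in distribution to a Poisson variable of mean $\lambda_0$.
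\end{proposition}

\begin{proof}
One direction is trivial, so suppose that $\Pr(X=0)\to e^{-\lambda_0}$. Take $\gamma=(2\log n)/n$. By Lemma~\ref{lem:interpolate}, $Z_\F(\gamma)\to e^{-\lambda_0}$, and so all four expressions in~\eqref{eqn:chain} have this limit. In particular,
\[
\Exp\left(e^{-Q}-e^{-\lambda}+e^{-\lambda}(Q-\lambda)\right)\to0.
\]
By strict convexity, the expression inside is nonnegative, and it is bounded away from zero when $|Q-\lambda|$ is. Hence $Q\to\lambda_0$ in probability. By~\eqref{eqn:product} and Lemma~\ref{lem:harris}, for each fixed $t\in[0,1]$,
\begin{align}\label{eqn:limit}
\prod_{F\in\F}(1-tq_F)\to e^{-t\lambda_0}\quad\text{in probability.}
\end{align}

Fix $t$, and let $\G$ contain each pattern with probability $t$, independently of everything else. Write the conditional probability that no pattern of $\G$ occurs, given $\G$, $W$ and $x$, as
\[
R+\prod_{F\in\G}(1-q_F).
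\]
By Harris's Inequality, $0\le R\le1$. By the same inequality, the conditional probability that no pattern of $\F$ occurs is at least
\[
\left(R+\prod_{F\in\G}(1-q_F)\right)\prod_{F\in\F\setminus\G}(1-q_F)\ge R\,\Pi+\Pi.
\]
Thus $\Exp(R\,\Pi)\le Z_\F(\gamma)-\Exp(\Pi)\to0$. As $\Pi\to e^{-\lambda_0}>0$ in probability, it follows that $\Exp(R)\to0$. Using Lemma~\ref{lem:interpolate} and then~\eqref{eqn:limit}, we obtain
\[
\Exp\left((1-t)^X\right)=\Exp(Z_\G(0))=\Exp(Z_\G(\gamma))+o(1)=\Exp\left(\prod_{F\in\F}(1-tq_F)\right)+o(1)\to e^{-t\lambda_0}.
\]
So the probability generating function of $X$ converges on $[0,1]$ to that of the Poisson distribution of mean $\lambda_0$, as required.
\end{proof}

\section{A lower bound via recolouring}\label{sec:recolouring}

In this section, we prove Theorem~\ref{thm:local}. We repair a random colouring one vertex at a time, and use random priorities as in~\cite{RaSr00} to show that no new monochromatic edge appears. The order of the repairs is that of Papadimitriou's random walk~\cite{Pap91}: we pick a random monochromatic edge, and then a random vertex from a short list of candidates in that edge. This extra randomness is what yields the sharp exponent. We exploit it by counting runs backwards from their output, in the spirit of~\cite{AcIl16,Mos09}.

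Fix $0<\eps\le1$ and set
\[
K=\frac{20}{\eps},\qquad\alpha=\frac Kn,\qquad\beta=\frac{2\log n}{n},\qquad p=2^{1-n}.
\]
We assume throughout that $n$ is large in terms of $\eps$. In particular $Ke^K\le\log n$ and $\alpha<\beta\le1/4$. Let $H=(V,E)$ satisfy the hypothesis of Theorem~\ref{thm:local}, where we may assume $E\ne\emptyset$. Let $D$ be its overlap and write $\lambda=\lambda(H)=p|E|$. The hypothesis reads
\begin{align}\label{eqn:overlap}
pD\le\frac1{12}\sqrt{\frac{\eps n}{\log n}}.
\end{align}

Give each vertex $v$ a uniformly random colour $x(v)$, red or blue, and a uniformly random {\em priority} $\sigma(v)\in[0,1]$, all independently. We ignore the null event that two priorities coincide. The set $P(e)$ of {\em candidates} of an edge $e$ consists of its vertex of least priority together with all of its vertices of priority at most $\alpha$. Note that $P(e)$ depends only on $\sigma$.

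To {\em flip} a vertex is to change its colour. Call an edge {\em active} if it is monochromatic in $x$ and none of its vertices has been flipped. Starting from $x_0=x$, we repeat the following step for $t=1,2,\dots$ as long as there is an active edge.
\begin{quote}
Choose an active edge $e_t$ uniformly at random, choose $v_t\in P(e_t)$ uniformly at random, and obtain $x_t$ from $x_{t-1}$ by flipping $v_t$.
\end{quote}
No edge is chosen twice and no vertex is flipped twice. The procedure stops after some number $T$ of steps, and its {\em output} is $x_T$.

For a colouring $y$, call a pair $(f,u)$ with $f\in E$ and $u\in P(f)$ a {\em return} of $y$ if $f$ is monochromatic in the colouring obtained from $y$ by flipping $u$. Define
\[
N(y)=\sum_{\text{returns }(f,u)\text{ of }y}\frac{1}{|P(f)|}.
\]
The first lemma shows that no output is too likely while this quantity stays small.

\begin{lemma}\label{lem:backwards}
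For any $\Lambda\ge0$ and any colouring $y$, the probability that the output is $y$ and that $N(x_t)\le\Lambda$ for all $0\le t\le T$ is at most $2^{-|V|}e^\Lambda$.
\end{lemma}

\begin{proof}
Condition on $\sigma$. A run of length $T$ with output $y$ is determined by the sequence $(e_1,v_1),\dots,(e_T,v_T)$, since we can undo the flips to recover $x$. Just before step $t$, the distinct edges $e_t,\dots,e_T$ are all active. So the probability of the run is at most
\[
2^{-|V|}\prod_{t=1}^T\frac{1}{(T-t+1)\,|P(e_t)|}=\frac{2^{-|V|}}{T!}\prod_{t=1}^T\frac1{|P(e_t)|}.
\]
We sum this over the relevant runs by choosing the pairs in the order $t=T,T-1,\dots,1$. When we come to choose $(e_t,v_t)$, the colouring $x_t$ is already determined, and $(e_t,v_t)$ must be one of its returns. So the sum of $1/|P(e_t)|$ over the possible choices is at most $N(x_t)\le\Lambda$. The total probability is therefore at most $2^{-|V|}\sum_{T\ge0}\Lambda^T/T!=2^{-|V|}e^\Lambda$.
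\end{proof}

We next define two kinds of bad event, both depending only on $x$ and $\sigma$.
\begin{itemize}
\item
For an edge $e$, let $A_e$ be the event that $e$ is monochromatic in $x$ and all of its vertices have priority greater than $\beta$.
\item
For an ordered pair $(e,f)$ of intersecting edges, possibly equal, let $B_{e,f}$ be the following event. The edge $e$ is monochromatic in $x$, and there is some $w\in P(e)\cap f$ with $\sigma(w)\le\beta$ such that every vertex $v\in f$ with $x(v)=x(w)$ has $\sigma(v)\le\max\{\alpha,\sigma(w)\}$.
\end{itemize}
The event $A_e$ is determined by the variables on $e$, and $B_{e,f}$ by those on $e\cup f$. Let $G$ be the event that no bad event occurs, and define
\[
N^*=N(x)+\sum_{f\text{ monochromatic in }x}\frac1{|P(f)|}.
\]

\begin{lemma}\label{lem:success}
If $G$ occurs, then the output is proper and $N(x_t)\le N^*$ for all $0\le t\le T$.
\end{lemma}

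\begin{proof}
Both assertions follow from the next claim.

\begin{claim}
Let $f\in E$, and let $S$ be either $f$ or $f\setminus\{u\}$ for some $u\in P(f)$. If $S$ is monochromatic in $x_t$, then no vertex of $S$ is flipped in the first $t$ steps.
\end{claim}

\begin{proof}
Suppose otherwise, and say that $S$ is blue in $x_t$. The flipped vertices of $S$ are then exactly those that are red in $x$. Let $w$ be the one of greatest priority. It was flipped as a candidate of some edge $e$ that is red in $x$. Since $A_e$ does not occur and $\alpha<\beta$, we have $\sigma(w)\le\beta$.

Every vertex of $S$ that is red in $x$ has priority at most $\sigma(w)$. If $S=f\setminus\{u\}$, then either $\sigma(u)\le\alpha$ or $u$ has the least priority in $f$, and so $\sigma(u)\le\max\{\alpha,\sigma(w)\}$. Hence $B_{e,f}$ occurs, a contradiction.
\end{proof}

By the claim, an edge that is monochromatic in $x_T$ has no flipped vertex. It would then still be active, which is impossible. So the output is proper.

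Now let $(f,u)$ be a return of $x_t$. By the claim, no vertex of $f\setminus\{u\}$ has been flipped. If $u$ has not been flipped either, then $(f,u)$ is a return of $x$. Otherwise $f$ is monochromatic in $x$ and $u$ is its only flipped vertex, so that each edge $f$ accounts for at most one return of this second kind. Thus $N(x_t)\le N^*$.
\end{proof}

\begin{lemma}\label{lem:bad}
We have $\Pr(A_e)\le p/n^2$ and $\Pr(B_{e,f})\le(3p^2\log n)/n$.
\end{lemma}

\begin{proof}
The first bound holds because $\Pr(A_e)=p(1-\beta)^n$.

For the second, let $j=|e\cap f|\ge1$. There are two choices for the colour of $e$ and $j$ choices for $w$. Fix these and condition on $\sigma(w)=s$. We consider two cases.
\begin{enumerate}
\item
Suppose $s\le\alpha$. All vertices of $e$ must have the chosen colour, the $j-1$ vertices of $(e\cap f)\setminus\{w\}$ must have priority at most $\alpha$, and each vertex of $f\setminus e$ must have either the other colour or priority at most $\alpha$. The probability of this is
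\[
2^{-n}\alpha^{j-1}\left(\frac{1+\alpha}{2}\right)^{n-j}\le2^{j-2n}\alpha^{j-1}e^K.
\]
As $2\alpha\le1/2$, we have $j(2\alpha)^j\le2\alpha$. So this case contributes at most $2j\cdot2^{-2n}(2\alpha)^je^K\le p^2\alpha e^K$ in total.
\item
Suppose $\alpha<s\le\beta$. Since $w\in P(e)$, the vertex $w$ must have the least priority in $e$. It must also have the greatest priority in $e\cap f$, and so $j=1$. The conditional probability is then at most
\[
2^{-n}(1-s)^{n-1}\left(\frac{1+s}{2}\right)^{n-1}\le2^{1-2n}.
\]
So this case contributes at most $2\beta\cdot2^{1-2n}=p^2\beta$ in total.
\end{enumerate}
The result follows since $\alpha e^K+\beta\le(3\log n)/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Write $\delta=\eps/20$. Given an edge $g$, at most $D$ of the events $A_e$ and at most $2D^2$ of the events $B_{e,f}$ involve a vertex of $g$. By Lemma~\ref{lem:bad} and~\eqref{eqn:overlap}, the sum of their probabilities is at most
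\begin{align}\label{eqn:localsum}
\frac{pD}{n^2}+\frac{6(pD)^2\log n}{n}\le\frac{pD}{n^2}+\frac{\eps}{24}\le\delta.
\end{align}
Similarly, the sum of the probabilities of all bad events is at most
\begin{align}\label{eqn:globalsum}
|E|\left(\frac{p}{n^2}+\frac{3Dp^2\log n}{n}\right)=\lambda\left(\frac1{n^2}+\frac{3pD\log n}{n}\right)\le\delta\lambda.
\end{align}

We apply the Lov\'asz Local Lemma with $z_A=2\Pr(A)\le2\delta$ for each bad event $A$. Each bad event is determined by the variables on at most two edges. So~\eqref{eqn:localsum} gives $\prod_{B\in\Gamma(A)}(1-z_B)\ge1-4\delta\ge1/2$, and the hypothesis holds. Using~\eqref{eqn:globalsum} and the bound $1-z\ge e^{-2z}$ for $0\le z\le1/2$, we obtain
\begin{align}\label{eqn:good}
\Pr(G)\ge e^{-4\delta\lambda}\ge e^{-\eps\lambda/2}.
\end{align}
Moreover, conditioning on $G$ multiplies the probability of any event determined by the variables on a single edge by at most $1/(1-2\delta)$. By considering level sets, the same is true of the expectation of any nonnegative random variable so determined.

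We now estimate $N^*$. Given $\sigma$, each pair $(f,u)$ with $u\in P(f)$ is a return of $x$ with probability $p$, and so $\Exp(N(x))=\lambda$. Also $|P(f)|=\max\{1,Y\}$, where $Y\sim\Bin(n,\alpha)$, and hence
\[
\Exp\left(\frac1{|P(f)|}\right)\le\Exp\left(\frac2{1+Y}\right)\le\frac{2}{(n+1)\alpha}\le\frac2K=\frac\eps{10}.
\]
Thus $\Exp(N^*)\le(1+\eps/10)\lambda$. Since $N^*$ is a sum of nonnegative random variables, each determined by the variables on a single edge, it follows that
\[
\Exp(N^*\mid G)\le\frac{1+\eps/10}{1-\eps/10}\,\lambda\le\left(1+\frac\eps4\right)\lambda.
\]
Let $\Lambda=(1+\eps/2)\lambda$. By Markov's inequality,
\begin{align}\label{eqn:markov}
\Pr(N^*\le\Lambda\mid G)\ge1-\frac{1+\eps/4}{1+\eps/2}\ge\frac\eps6.
\end{align}

If $G$ occurs and $N^*\le\Lambda$, then by Lemma~\ref{lem:success} the output is proper and $N(x_t)\le\Lambda$ for all $t$. Summing Lemma~\ref{lem:backwards} over the $2^{|V|}\rho(H)$ proper colourings, and using~\eqref{eqn:good} and~\eqref{eqn:markov}, we find that $\rho(H)e^\Lambda\ge(\eps/6)e^{-\eps\lambda/2}$. That is,
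\begin{align}\label{eqn:almost}
\rho(H)\ge\frac\eps6\,e^{-(1+\eps)\lambda(H)}.
\end{align}

It remains to remove the factor $\eps/6$. The disjoint union of $m$ copies of $H$ has the same overlap as $H$, so~\eqref{eqn:almost} applies to it and gives $\rho(H)^m\ge(\eps/6)e^{-(1+\eps)m\lambda(H)}$. Taking $m$th roots and letting $m\to\infty$ completes the proof.
\end{proof}

\section{Conclusion}

We have shown that, among sparse hypergraphs with large edges, matchings asymptotically minimise the proportion of proper colourings. For bounded $\lambda$ this holds for arbitrary edge sizes and lists. For uniform hypergraphs and two colours it holds on the logarithmic scale whenever the overlap is $o(2^n\sqrt{n/\log n})$.

The main question left open is how far this behaviour extends. By the construction of Erd\H{o}s~\cite{Erd64}, it must fail by the time $c$ has order $n^2$. We propose the following.

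\begin{conjecture}\label{conj:linear}
If $1\le c=o(n)$, then $\rho(n,c)=e^{-(2+o(1))c}$ as $n\to\infty$.
\end{conjecture}

\noindent
Conjecture~\ref{conj:linear} would imply that every $n$-uniform hypergraph without Property~B has $\Omega(n2^n)$ edges, which is the order suggested by Erd\H{o}s and Lov\'asz~\cite{ErLo75}.

Two smaller questions also seem worthwhile. The first is whether Theorem~\ref{thm:local} has an analogue for nonuniform hypergraphs. Our proof uses uniformity in Lemma~\ref{lem:bad}, where the factors $(1-s)^{n-1}$ and $(1+s)^{n-1}$ offset one another. The second concerns the error term in Corollary~\ref{cor:main}. For fixed $c$, we know of no example in which $e^{-2c}-\rho(H)$ is as large as any fixed negative power of $n$.

\begin{thebibliography}{99}

\bibitem{AcIl16}
D.~Achlioptas and F.~Iliopoulos.
\newblock Random walks that find perfect objects and the Lov\'asz local lemma.
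\newblock {\em J. ACM}, 63(3):Art.~22, 2016.

\bibitem{AlSp16}
N.~Alon and J.~H. Spencer.
\newblock {\em The Probabilistic Method}.
\newblock Wiley, fourth edition, 2016.

\bibitem{Bec78}
J.~Beck.
\newblock On 3-chromatic hypergraphs.
\newblock {\em Discrete Math.}, 24:127--137, 1978.

\bibitem{Blo}
T.~F. Bloom.
\newblock Erd\H{o}s Problem \#1027, with a solution by K.~Chan in the comments.
\newblock \url{https://www.erdosproblems.com/1027}.

\bibitem{ChKo15}
D.~D. Cherkashin and J.~Kozik.
\newblock A note on random greedy coloring of uniform hypergraphs.
\newblock {\em Random Structures Algorithms}, 47:407--413, 2015.

\bibitem{DGK18}
L.~Duraj, G.~Gutowski, and J.~Kozik.
\newblock A note on two-colorability of nonuniform hypergraphs.
\newblock In {\em Proc. 45th ICALP}, 2018. arXiv:1803.03060.

\bibitem{Erd63}
P.~Erd\H{o}s.
\newblock On a combinatorial problem.
\newblock {\em Nordisk Mat. Tidskr.}, 11:5--10, 1963.

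\bibitem{Erd64}
P.~Erd\H{o}s.
\newblock On a combinatorial problem. II.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 15:445--447, 1964.

\bibitem{ErLo75}
P.~Erd\H{o}s and L.~Lov\'asz.
\newblock Problems and results on 3-chromatic hypergraphs and some related questions.
\newblock In {\em Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, pages 609--627. North-Holland, 1975.

\bibitem{HSS11}
B.~Haeupler, B.~Saha, and A.~Srinivasan.
\newblock New constructive aspects of the Lov\'asz local lemma.
\newblock {\em J. ACM}, 58(6):Art.~28, 2011.

\bibitem{Har60}
T.~E. Harris.
\newblock A lower bound for the critical probability in a certain percolation process.
\newblock {\em Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{Mos09}
R.~A. Moser.
\newblock A constructive proof of the Lov\'asz local lemma.
\newblock In {\em Proc. 41st STOC}, pages 343--350, 2009.

\bibitem{Pap91}
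C.~H. Papadimitriou.
\newblock On selecting a satisfying truth assignment.
\newblock In {\em Proc. 32nd FOCS}, pages 163--169, 1991.

\bibitem{RaSr00}
J.~Radhakrishnan and A.~Srinivasan.
\newblock Improved bounds and algorithms for hypergraph 2-coloring.
\newblock {\em Random Structures Algorithms}, 16:4--32, 2000.

\end{thebibliography}

\end{document}
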